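\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}

\title{Uniqueness and Nonuniqueness of Positive Bounded Solutions for
Semilinear Robin Problems in Exterior-Star Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the positive bounded solutions of the Robin problem
\[
 -\Delta u=f(u)\ \ \text{in}\ \ \Omega,\qquad
 \partial_\nu u+\alpha u=0\ \ \text{on}\ \ \partial\Omega,
\]
where $f$ is a positive reaction and $\Omega$ is a uniformly $C^{2,\gamma}$
domain whose complement is star-shaped and possibly unbounded. The solution is
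unique and nondegenerate once $\alpha$ exceeds a threshold determined by $f$
and the regularity constants of $\Omega$. Some restriction on $\alpha$ is
necessary: uniqueness holds for all $\alpha>0$ outside all smooth compact
star-shaped obstacles if and only if $f(s)/s$ is nonincreasing on $(0,1)$.
This answers, for exterior-star domains, the Robin uniqueness problem left
open by Berestycki and Graham.
\end{abstract}

\section{Introduction}

This paper concerns the Robin problem
\begin{equation}\label{main}
 \begin{cases}
  -\Delta u=f(u)&\text{in}\ \ \Omega,\\
  \partial_\nu u+\alpha u=0&\text{on}\ \ \partial\Omega,
 \end{cases}
\end{equation}
where $d\ge2$, $\Omega\subsetneq\R^d$ is a domain with outer normal $\nu$, and
$0<\alpha<\infty$. The domain is always \emph{uniformly $C^{2,\gamma}$} for
some $\gamma\in(0,1)$. This means that there are $r_\Omega,C_\Omega>0$ such
that in each ball $B_{r_\Omega}(y)$, $y\in\partial\Omega$, the set $\Omega$ is,
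after a rotation, the region above a graph of $C^{2,\gamma}$ norm at most
$C_\Omega$. The function $f$ is a \emph{positive reaction} in the sense of
\cite{BG26}:
\begin{equation}\label{reaction}
\begin{gathered}
 f\in C^{1,\gamma}([0,\infty)),\quad f(0)=f(1)=0,\quad f'(0)>0>f'(1),\\
 f>0\ \ \text{in}\ \ (0,1),\qquad f<0\ \ \text{in}\ \ (1,\infty).
\end{gathered}
\end{equation}
We look for solutions in $C^2(\Omega)\cap C^1(\ol\Omega)\cap L^\infty(\Omega)$
that are positive in $\Omega$. Nothing is prescribed at infinity.

These solutions are the steady states of the population model
$\partial_tu=\Delta u+f(u)$ in a habitat that loses individuals through its
boundary at rate $\alpha$. The limiting cases $\alpha=0$ and $\alpha=\infty$
are the Neumann and Dirichlet problems.

When $\alpha=0$, Rossi \cite{R} proved that $u\equiv1$ is the only positive
bounded solution in general domains. When $\alpha=\infty$, Berestycki,
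Caffarelli and Nirenberg \cite{BCN} proved uniqueness in uniformly Lipschitz
epigraphs; see \cite{BG26,J} for other epigraphs. When $0<\alpha<\infty$,
Berestycki and Graham proved uniqueness in the half-space \cite{BG22}, and also
in general domains if $f(s)/s$ is strictly decreasing and a spectral condition
holds \cite{BG25}. Sun and Zhang \cite{SZ} recently obtained uniqueness in all
sufficiently large dilations of a given domain, uniformly in $\alpha$.

The domain $\Omega$ is called \emph{exterior-star} if the obstacle
$K:=\R^d\setminus\Omega$ is star-shaped, and \emph{strongly exterior-star} if
$K$ is star-shaped about every point of a ball. For $\alpha=\infty$, Berestycki
and Graham \cite{BG26} proved uniqueness in strongly exterior-star domains
whose obstacle agrees with a convex set outside a ball. Ji and Wu \cite{JW}
then proved uniqueness and nondegeneracy in all uniformly $C^{2,\gamma}$
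exterior-star domains. Berestycki and Graham pointed out that their methods do
not readily extend to Robin conditions, and left the Robin analogues of their
results open \cite[Sections~1 and~8]{BG26}. For exterior-star domains the
problem is the following.

\smallskip
\emph{Is the positive bounded solution outside a star-shaped obstacle still
unique under a Robin condition?}
\smallskip

The answer depends on $\alpha$. Our first theorem shows that it is affirmative
for large $\alpha$, in the full generality of \cite{JW}.

\begin{thm}\label{thm-unique}
Suppose $f$ satisfies \eqref{reaction} and $\Omega$ is a uniformly
$C^{2,\gamma}$ exterior-star domain. There is $\alpha_0>0$, depending only on
$d,\gamma,f,r_\Omega,C_\Omega$, such that \eqref{main} has exactly one positive
bounded solution for every $\alpha\ge\alpha_0$.
\end{thm}

The strategy comes from Ji and Wu \cite{JW}. Dilations show that the extremal
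solutions minimize the energy, in the spirit of \cite{AAC}. Minimizers for
different multiples of $f$ are ordered, whatever their behavior at infinity.
One more dilation then closes the gap between the extremal solutions.

For finite $\alpha$, however, the dilate $u(\kappa x)$, $\kappa>1$, is in
general not a supersolution. It satisfies a Robin condition with coefficient
$\kappa\alpha$, which is an error of the wrong sign. It also satisfies this
condition on the boundary of a larger domain, and Robin problems are not
monotone with respect to the domain (cf.\ \cite{DD}). Our main new step is
Proposition~\ref{prop-dilation}: the dilate becomes an exact supersolution
after the equation is solved again in a fixed boundary layer. We prove this by
duality, so that the boundary inequality is needed only on average against
slowly varying test functions. Since our construction produces no
subsolutions, we reach the largest solution through auxiliary problems that
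are stable at infinity.

We also show that the solution $u$ is \emph{nondegenerate}, meaning that
\begin{equation}\label{linearized}
 -\Delta h=f'(u)h\ \ \text{in}\ \ \Omega,\qquad
 \partial_\nu h+\alpha h=0\ \ \text{on}\ \ \partial\Omega
\end{equation}
has no nonzero solution in $C^2(\Omega)\cap C^1(\ol\Omega)\cap L^\infty(\Omega)$.

\begin{thm}\label{thm-nondeg}
Under the assumptions of Theorem~\ref{thm-unique}, the positive bounded
solution of \eqref{main} is nondegenerate for every $\alpha\ge\alpha_0$.
\end{thm}

For unrestricted $\alpha$ the answer to the question above is negative, and we
determine exactly the reactions for which uniqueness fails.

\begin{thm}\label{thm-multiple}
Suppose $d\ge2$ and $f$ satisfies \eqref{reaction}.
\begin{enumerate}
\item[\rm(i)] If $f(s)/s$ is nonincreasing on $(0,1)$ and $K$ is compact, then
\eqref{main} has exactly one positive bounded solution for every $\alpha>0$.
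\item[\rm(ii)] If $f(s)/s$ is not nonincreasing on $(0,1)$, then for every
sufficiently small $\alpha>0$ there is a smooth strongly exterior-star domain
with compact complement in which \eqref{main} has at least two positive bounded
solutions. The same is true in the epigraph of some function in
$C_c^\infty(\R^{d-1})$.
\end{enumerate}
\end{thm}

Part (i) is a classical sweeping argument (cf.\ \cite{BO,BG25}), included to
show that (ii) is sharp. The scaling
$(f,\alpha,\Omega)\mapsto(t^2f,t\alpha,\Omega/t)$ turns (ii) into a
counterexample for any prescribed $\alpha\in(0,\infty)$. Hence neither the
exterior-star theorems of \cite{BG26,JW} nor the epigraph theorem of \cite{BCN}
holds as stated for any Robin condition.

The examples contain a well of radius comparable to $\alpha$. Inside it the
boundary loss turns $f(s)$ into $f(s)-\mu s$, which has two stable states. This
is related to the pockets of Matano \cite{M} and of \cite{BG26}, but a well has
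no bottleneck and is compatible with star-shapedness. We do not decide whether
uniqueness holds for all $\alpha$ when $K$ is convex.

Section~\ref{sec-unique} contains the proof of Theorem~\ref{thm-unique}.
Theorems~\ref{thm-nondeg} and~\ref{thm-multiple} are proved in
Sections~\ref{sec-nondeg} and~\ref{sec-multiple}.

\section{Extremal solutions, dilations and energy comparison}\label{sec-unique}

A constant is called \emph{structural} if it depends only on
$d,\gamma,f,r_\Omega,C_\Omega$. Put $\eps:=1/\alpha$. Let $\delta$ be the signed
distance to $\partial\Omega$, positive in $\Omega$, and let $n:=\nabla\delta$,
so that $n=-\nu$ on $\partial\Omega$. For some structural $r_1\in(0,1)$, the
function $\delta$ is $C^2$ with bounded Hessian in $\{|\delta|<r_1\}$.

Fix $\theta\in(0,1)$ with $f'<0$ on $[\theta,1]$, and set
$M:=1+2\max_{[0,1]}|f'|$ and $L:=2M$. We work with the auxiliary problems
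\begin{equation}\tag{$P_{\lambda,m}$}
 -\Delta u=g_{\lambda,m}(x,u):=\lambda f(u)+m(x)(1-u)\ \ \text{in}\ \ \Omega,
 \qquad \partial_\nu u+\alpha u=0\ \ \text{on}\ \ \partial\Omega,
\end{equation}
where $1\le\lambda\le2$ and either $m\equiv0$ or
$m=m_R:=M\min\{1,e^{|x|-R}\}$. For $s\in[0,1]$ we have
$f\le g_{\lambda,m}\le L$ and $|\partial_sg_{\lambda,m}|\le L$. A
\emph{supersolution} is a function $z\in H^1_{\rm loc}(\ol\Omega)$ with values
in $[0,1]$ such that
\[
 \int_\Omega\nabla z\cdot\nabla\eta+\alpha\int_{\partial\Omega}z\eta
 \ge\int_\Omega g_{\lambda,m}(x,z)\eta
 \qquad\text{for all}\ \ 0\le\eta\in C_c^1(\ol\Omega).
\]
Subsolutions are defined by the reverse inequality.

We use the standard local theory for Robin problems: local boundedness, the
weak Harnack inequality, and $W^{2,p}$ and Schauder estimates \cite{GT,Lie}. In
particular we use the following \emph{strong comparison principle}. If a
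subsolution lies below a supersolution, then either they coincide or their
difference has positive essential infimum on each compact subset of
$\ol\Omega$.

Two elementary estimates fix the width of our boundary layer. First, let
$y\in\partial\Omega$ and consider
\[
 \Psi:=3\eps+\delta-B\delta^2+|x-y|^2\qquad\text{in}\ \ \Omega\cap B_\sigma(y).
\]
If $B$ is large and $\sigma\le\min\{r_1,1/(2B)\}$, then $-\Delta\Psi\ge1$,
$\partial_\nu\Psi+\alpha\Psi\ge0$ on $\partial\Omega$, and $\Psi\ge\sigma^2$ on
$\partial B_\sigma(y)$. The maximum principle gives, for every $\alpha>0$,
\begin{equation}\label{barrier}
 z\le1,\ \ -\Delta z\le1,\ \ \partial_\nu z+\alpha z\le0
 \ \ \text{in}\ \ B_\sigma(y)
 \quad\Longrightarrow\quad z\le2\sigma^{-2}\Psi .
\end{equation}
Applying this to $z/L$ and varying $y$, we find a structural $A$ such that
\begin{equation}\label{upper}
 z\le A(\eps+\delta)\ \ \text{in}\ \ \Omega
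 \quad\text{for every subsolution $z$ of $(P_{\lambda,m})$.}
\end{equation}
Second, integration along normal segments of length $2r<r_1$ gives
\[
 \int_{\{0<\delta<r\}}\xi^2\le Cr^2\int_\Omega|\nabla\xi|^2
 +C\int_{\{\delta\ge r\}}\xi^2,\qquad \xi\in H^1(\Omega).
\]
We fix a structural $r_0<r_1/2$ with $2Ar_0\le\theta$, so small that
\begin{equation}\label{poincare}
 \int_N\xi^2\le\frac1{2L+2}\int_\Omega|\nabla\xi|^2
 +C\int_{\Omega\setminus N}\xi^2,\qquad N:=\{0<\delta<r_0\}.
\end{equation}
We write $\Sigma:=\{\delta=r_0\}$.

The next two lemmas are Robin versions of facts in \cite{BG26,JW}. They hold
for every $\alpha>0$ and do not use star-shapedness.

\begin{lem}\label{lem-comparison}
Let $D$ be $\Omega$, $N$ or $\Omega\setminus\ol N$, and let $c\in L^\infty(D)$.
Suppose $w\in H^1_{\rm loc}(\ol D)\cap L^\infty(D)$ satisfies weakly
\[
 -\Delta w\le cw\ \text{in}\ D,\qquad
 \partial_\nu w+\alpha w\le0\ \text{on}\ \partial D\cap\partial\Omega,\qquad
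 w\le0\ \text{on}\ \partial D\cap\Omega .
\]
If $c\le-c_0<0$ on $\{w>0\}$, or if $D=N$ and $c\le L$, then $w\le0$.
\end{lem}

\begin{proof}
For a compactly supported Lipschitz function $\eta$, testing with $\eta^2w^+$
gives
\[
 \int_D|\nabla(\eta w^+)|^2-\int_Dc(\eta w^+)^2\le\int_D(w^+)^2|\nabla\eta|^2 .
\]
The left side is at least $c_0\int_D(\eta w^+)^2$. In the second case this
holds with $c_0=1$, by \eqref{poincare}. Take
$\eta=(e^{-\sigma|x|}-e^{-\sigma R})^+$ with $\sigma^2<c_0$ and let
$R\to\infty$ to obtain $w^+=0$.
\end{proof}

\begin{lem}\label{lem-extremal}
Suppose $\Omega$ contains arbitrarily large balls. Then $(P_{\lambda,m})$ has
solutions $\ul u_{\lambda,m}\le\ol u_{\lambda,m}$ that map $\ol\Omega$ into
$(0,1)$ and have the following properties.
\begin{enumerate}
\item[\rm(i)] Every supersolution $z\not\equiv0$ satisfies
$z\ge\ul u_{\lambda,m}$, and every subsolution satisfies
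$z\le\ol u_{\lambda,m}$.
\item[\rm(ii)] For $t\in(0,1)$ there is $R_t=R_t(d,f)$ such that
$\ul u_{\lambda,m}\ge t$ on $\{\delta\ge R_t\}$.
\item[\rm(iii)] Every positive bounded solution of \eqref{main} lies between
$\ul u_{1,0}$ and $\ol u_{1,0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $R_t$ so that the first Dirichlet eigenvalue of a ball of radius $R_t/2$
is less than $\inf_{0<s\le t}f(s)/s$. For $\delta(x_0)\ge R_t$, let $w_0$ be the
first eigenfunction of $B_{R_t/2}(x_0)$, normalized by $w_0(x_0)=t$ and extended
by zero. Then $aw_0$ is a subsolution for $0\le a\le1$. Raising $a$ from $0$ to
$1$ and using the strong comparison principle, we get $w_0\le z$ for every
supersolution $z\not\equiv0$.

For $0\le v\le1$, let $Tv$ be the bounded solution of
$(-\Delta+L)Tv=Lv+g_{\lambda,m}(x,v)$ with the Robin condition. It exists by
exhaustion. By Lemma~\ref{lem-comparison}, $T$ preserves order, raises
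subsolutions and lowers supersolutions. Hence $T^jw_0$ and $T^j1$ converge
monotonically to solutions satisfying (i) and (ii). The strict bounds follow
from the strong comparison principle.

Finally, let $u$ be a positive bounded solution of \eqref{main}.
Lemma~\ref{lem-comparison} with $w=u-1$ and $c=f(u)/(u-1)$ gives $u\le1$. Thus
(iii) follows from (i).
\end{proof}

We next collect boundary estimates that are uniform as $\alpha\to\infty$. The
symbol $\nabla_\tau$ denotes the tangential gradient on $\partial\Omega$.

\begin{lem}\label{lem-estimates}
Let $\Lambda\ge1$, $0<r\le r_1$ and $x_0\in\ol\Omega$. Suppose $\varphi\ge0$
solves $-\Delta\varphi=c\varphi+h$ in $\Omega\cap B_r(x_0)$ with the Robin
condition on $\partial\Omega\cap B_r(x_0)$, where $|c|\le\Lambda$, $h\ge0$ and
$\sup h\le\Lambda\inf h$. The following hold for $\alpha\ge C$, where $C$
depends only on $\Lambda$, $r$ and the structural data.
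\begin{enumerate}
\item[\rm(i)] $|\nabla\varphi|\le C\alpha\varphi$ in
$\ol\Omega\cap B_{r/2}(x_0)$.
\item[\rm(ii)] Let $x_0\in\partial\Omega$ and $0<\rho_1<\rho_2\le r/C$. Then
$\varphi(x_0)\le C'\eps\varphi(x)$ for all $x\in B_{\rho_2}(x_0)$ with
$\delta(x)\ge\rho_1$, where $C'$ depends also on $\rho_1,\rho_2$.
\item[\rm(iii)] Let $x_0\in\partial\Omega$, $h=0$ and $\eta>0$. Then
$|\nabla_\tau\varphi(x_0)|\le\eta\alpha\varphi(x_0)$ for $\alpha\ge C''$, where
$C''$ depends also on $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider an interior ball of radius $\ell$, or a ball of radius
$\ell\asymp\eps$ centered on $\partial\Omega$. After rescaling by $\ell$, the
Robin coefficient is bounded. On a smaller concentric ball we therefore have
$\sup\varphi\le C(\inf\varphi+\ell^2\sup h)$. Since
$-\Delta\varphi+\Lambda\varphi\ge\inf h$, comparison in an interior ball and the
weak Harnack inequality give $\ell^2\inf h\le C\inf\varphi$. Hence
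\begin{equation}\label{harnack}
 \sup\varphi+\ell^2\sup h\le C\inf\varphi .
\end{equation}
The $W^{2,p}$ estimates at the scale $\ell\asymp\eps$ now give (i).

For (ii), a chain of interior balls and \eqref{harnack} give
$\sup h\le C\varphi(x)$ and $\varphi\le C\delta^{-k}\varphi(x)$ in
$\Omega\cap B_{2\rho_2}(x_0)$, with $k$ independent of $\alpha$. Thus the $L^p$
norm of $\varphi$ in this set is at most $C\varphi(x)$ if $p<1/k$. Since
$\partial_\nu\varphi\le0$, the function $\varphi$ is a subsolution of a Neumann
problem that does not involve $\alpha$. Local boundedness, which holds for
every $p>0$, gives $\varphi\le C\varphi(x)$ in $\Omega\cap B_{\rho_2}(x_0)$.
Now apply \eqref{barrier} at $y=x_0$.

If (iii) fails, there are counterexamples with $\alpha_j\to\infty$, in domains
with the same regularity constants. Magnify them by $\alpha_j$ about $x_0$ and
divide by $\varphi(x_0)$. By (i) and $W^{2,p}$ estimates, a subsequence
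converges in $C^1_{\rm loc}$ to a positive harmonic function $\Phi$ in
$\{x_d>0\}$. It satisfies $\partial_d\Phi=\Phi$ on $\{x_d=0\}$ and
$\partial_e\Phi(0)>0$ for some horizontal unit vector $e$. Moreover,
\begin{equation}\label{loggrad}
 |\nabla\Phi|/\Phi\le C\min\{1,1/x_d\}.
\end{equation}
Let $s:=\sup\partial_e\Phi/\Phi\in(0,\infty)$. By \eqref{loggrad}, a maximizing
sequence has bounded height. After horizontal translations, normalization and a
further limit, we may assume that $s$ is attained. Then $s\Phi-\partial_e\Phi$
is a nonnegative harmonic function that satisfies the same Robin condition and
has a zero. By the strong maximum principle and Hopf's lemma it vanishes
identically. This contradicts \eqref{loggrad} as $x_d\to\infty$.
\end{proof}

For the rest of this section, $K$ is star-shaped about $0$. Then
\begin{equation}\label{star}
 \kappa\Omega\subset\Omega,\qquad \delta(\kappa x)\ge\kappa\delta(x)
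 \qquad\text{for}\ \ x\in\Omega,\ \kappa\ge1.
\end{equation}
In particular, $\Omega$ contains arbitrarily large balls. Set
$\kappa_0:=\max\{2,R_\theta/r_0\}$.

\begin{prop}\label{prop-dilation}
There is a structural $\alpha_0\ge1/r_0$ with the following property. Let
$\alpha\ge\alpha_0$, $u=\ul u_{\lambda,m}$, $1\le\kappa\le\kappa_0$ and
$\lambda\le\mu\le\min\{\kappa\lambda,2\}$. Put $U(x):=u(\kappa x)$, and let $V$
be the solution with values in $[0,1]$ of
\begin{equation}\label{layer}
 -\Delta V=g_{\mu,m}(x,V)\ \text{in}\ N,\qquad
 \partial_\nu V+\alpha V=0\ \text{on}\ \partial\Omega,\qquad
 V=U\ \text{on}\ \Sigma .
\end{equation}
Then the function $S$ equal to $V$ in $N$ and to $U$ in $\Omega\setminus N$ is a
supersolution of $(P_{\mu,m})$.
\end{prop}

\begin{proof}
The solution $V$ exists by monotone iteration between $0$ and $1$, and it is
unique by Lemma~\ref{lem-comparison}. The function $U$ is defined in
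$G:=\kappa^{-1}\Omega\supset\Omega$ and satisfies the Robin condition with
coefficient $\kappa\alpha$ on $\partial G$. Since $m$ is radially nondecreasing
and $\kappa^2\lambda-\mu\ge\kappa-1$,
\begin{equation}\label{gain}
 -\Delta U\ge g_{\mu,m}(x,U)+(\kappa-1)f(U)\ge0\qquad\text{in}\ \ G .
\end{equation}
Lemma~\ref{lem-estimates} applies to $u$ with $c=\lambda f(u)/u-m$ and $h=m$.
In particular,
\begin{equation}\label{gradU}
 |\nabla U|\le C\alpha U\qquad\text{in}\ \ \ol G .
\end{equation}
Throughout this proof, $C$ is structural.

\emph{Step 1. Reduction by duality.} It suffices to prove that $V\le U$ in
$N':=\{r_0/2<\delta<r_0\}$. Indeed, this gives
$\partial_nV\ge\partial_nU$ on $\Sigma$. The normal derivative of $S$ then jumps
downward across $\Sigma$, and the conclusion follows from \eqref{layer} and
\eqref{gain}.

Write $g_{\mu,m}(x,U)-g_{\mu,m}(x,V)=c(U-V)$ with $|c|\le L$. Given
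$0\le\psi\in C_c^\infty(N')$, let $\varphi\in H^1(N)$ solve
\[
 -\Delta\varphi-c\varphi=\psi\ \text{in}\ N,\qquad
 \partial_\nu\varphi+\alpha\varphi=0\ \text{on}\ \partial\Omega,\qquad
 \varphi=0\ \text{on}\ \Sigma .
\]
This problem is coercive by \eqref{poincare}, so $\varphi$ exists and is
nonnegative. Testing with $e^{\min\{|x|,T\}}\varphi$, letting $T\to\infty$ and
using local estimates, we see that $\varphi$ and $\nabla\varphi$ decay
exponentially. This justifies all integrations below. Testing the equation of
$\varphi$ with $U-V$ and using \eqref{layer} and \eqref{gain}, we obtain
\begin{equation}\label{duality}
 \int_N(U-V)\psi\ge I+(\kappa-1)\int_Nf(U)\varphi,
\end{equation}
where
\[
 I:=\int_N\nabla U\cdot\nabla\varphi+\alpha\int_{\partial\Omega}U\varphi
 +\int_N\varphi\Delta U .
\]
We shall show that the right side of \eqref{duality} is nonnegative.

\emph{Step 2. The region between the two boundaries.} For
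$y\in\partial\Omega$ and $0\le s\le\eps$, put $X(y,s):=y-sn(y)$. The Jacobian of
these coordinates satisfies $|J(y,s)-1|\le Cs$. Let $\delta_G$ be the signed
distance to $\partial G$ and $n_G:=\nabla\delta_G$.

Suppose $x=X(y,s)\in\partial G$. Since $\Omega\subset G$, the function
$w:=\delta_G-\delta$ is nonnegative. If $\eps$ is small, $w$ has bounded Hessian
in a ball of structural radius about $x$, and $w(x)=s$. Expanding
$w(x-t\nabla w(x))\ge0$ for a small structural $t>0$ gives
$|\nabla w(x)|^2\le Cs$, that is,
\begin{equation}\label{angle}
 n(y)\cdot n_G(x)\ge1-Cs .
\end{equation}
Hence the segment $s\mapsto X(y,s)$ meets $\partial G$ at most once, and it
leaves $G$ transversally there.

Let $E$ be the set of $y$ for which the segment meets $\partial G$ at some
$s=\sigma(y)\in[0,\eps)$, and put $\sigma(y):=\eps$ for $y\notin E$. Then
\[
 \Gamma:=G\cap\{-\eps<\delta<0\}=\{X(y,s):0<s<\sigma(y)\}.
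\]
The set $\partial G\cap\{\delta>-\eps\}$ is the graph of $\sigma$ over $E$. By
\eqref{angle}, its area element is $J(n\cdot n_G)^{-1}dS\le(1+C\sigma)\,dS$.

\emph{Step 3. A lower bound for $I$.} Extend $\varphi$ to a Lipschitz function
$\Phi$ on $\R^d$ by setting $\Phi(X(y,s)):=(1-\alpha s)\varphi(y)$ for
$0\le s\le\eps$, and $\Phi:=0$ elsewhere outside $N$. Test the equation of $U$
in $G$ with $\Phi$. Since $-\Delta U\ge0$ in $\Gamma$,
\begin{equation}\label{Ibound}
 I\ge\alpha\int_{\partial\Omega}U\varphi-\int_\Gamma\nabla U\cdot\nabla\Phi
 -\kappa\alpha\int_{\partial G}U\Phi .
\end{equation}
Let $\eta>0$ be a constant to be chosen. The function $\varphi$ solves a
homogeneous equation in $\{0<\delta<r_0/2\}$. For large $\alpha$,
Lemma~\ref{lem-estimates}(iii) therefore gives
\[
 |\nabla\Phi(X(y,s))-\alpha\varphi(y)n(y)|\le2\eta\alpha\varphi(y).
\]
Put $U_\sigma(y):=U(X(y,\sigma(y)))$. By \eqref{gradU} and $\alpha\sigma\le1$,
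we have $|\nabla U|\le C\alpha U_\sigma(y)$ at $X(y,s)$ for $0\le s\le\sigma(y)$.
Moreover, $n\cdot\nabla U=-\partial_s(U\circ X)$. Integrating in $s$, we get
\[
 \int_\Gamma\nabla U\cdot\nabla\Phi\le\int_{\partial\Omega}\varphi
 \bigl[\alpha(U-U_\sigma)+C\alpha\sigma U_\sigma
 +C\eta\alpha^2\sigma U_\sigma\bigr]\,dS .
\]
By Step 2, and because $1-\alpha\sigma=0$ outside $E$,
\begin{align*}
 \kappa\alpha\int_{\partial G}U\Phi
 &\le\kappa\alpha\int_{\partial\Omega}\varphi U_\sigma
   (1-\alpha\sigma)(1+C\sigma)\,dS\\
 &\le\int_{\partial\Omega}\varphi U_\sigma
   (\alpha-\alpha^2\sigma+C\alpha\sigma)\,dS
   +2(\kappa-1)\alpha\int_E\varphi U_\sigma\,dS .
\end{align*}
Substituting these estimates into \eqref{Ibound} gives
\[
 I\ge(1-C\eta-C\eps)\,\alpha^2\int_{\partial\Omega}\sigma\varphi U_\sigma\,dS
 -2(\kappa-1)\alpha\int_E\varphi U_\sigma\,dS,
\]
with $C$ independent of $\eta$. Take $\eta=1/(2C)$ and then $\alpha$ large. The
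first term is then nonnegative, so
\begin{equation}\label{loss}
 I\ge-2(\kappa-1)\alpha\int_E\varphi U_\sigma\,dS .
\end{equation}

\emph{Step 4. Absorption of the error.} Fix a small structural $\rho>0$ with
$3\kappa_0\rho\le r_0$, and suppose $\eps\le\rho$. Let $y\in E$ and
$x=y+sn(y)$ with $\rho<s<2\rho$. The point $\kappa X(y,\sigma(y))$ lies on
$\partial\Omega$, at distance less than $3\kappa_0\rho$ from $\kappa x$, and
$\delta(\kappa x)\ge\rho$ by \eqref{star}. For $\rho$ small,
Lemma~\ref{lem-estimates}(ii) applies to both $u$ and $\varphi$, and gives
\[
 U_\sigma(y)\le C\eps U(x),\qquad \varphi(y)\le C\eps\varphi(x).
\]
By \eqref{upper} we also have $U(x)\le A(\eps+r_0)\le\theta$, and hence
$U(x)\le Cf(U(x))$. Integration over $s$ and $y$ yields
\[
 \alpha\int_E\varphi U_\sigma\,dS\le C\eps\int_Nf(U)\varphi .
\]
If $2C\eps\le1$, then \eqref{duality} and \eqref{loss} give
$\int_N(U-V)\psi\ge0$. Since $\psi$ was arbitrary, $V\le U$ in $N'$. This
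proves Proposition~\ref{prop-dilation}.
\end{proof}

From now until the end of Section~\ref{sec-nondeg}, we assume
$\alpha\ge\alpha_0$. The supersolutions just constructed allow us to slide, as
long as nothing can go wrong at infinity.

\begin{lem}\label{lem-sliding}
Let $u=\ul u_{\lambda,m}$ and let $z$ be a subsolution of $(P_{\lambda,m})$.
Suppose that either $z\le u$ outside a ball $B_R$, or $m=m_R$. Then $z\le u$ in
$\Omega$.
\end{lem}

\begin{proof}
For $1\le\kappa\le\kappa_0$, let $S_\kappa$ be the supersolution of
Proposition~\ref{prop-dilation} with $\mu=\lambda$. By elliptic estimates and
uniqueness for \eqref{layer}, $S_1=u$ and $S_\kappa$ depends continuously on
$\kappa$, locally uniformly in $\ol\Omega$. Lemma~\ref{lem-extremal}(i) gives
$S_\kappa\ge u$.

We first show that $z\le S_{\kappa_0}$. By \eqref{star} and the choice of
$\kappa_0$, we have $S_{\kappa_0}\ge\theta$ in $\Omega\setminus N$. By
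\eqref{upper}, $z\le\theta$ on $\Sigma$. Since $\partial_sg_{\lambda,m}$ is
negative and bounded away from zero for $s\in[\theta,1]$,
Lemma~\ref{lem-comparison} gives $z\le S_{\kappa_0}$ in $\Omega\setminus\ol N$.
Its second case gives the same inequality in $N$.

Let $\kappa_*$ be the least $\kappa\in[1,\kappa_0]$ with $z\le S_\kappa$, and
suppose $\kappa_*>1$. By \eqref{gain}, $S_{\kappa_*}$ is not a subsolution, so it
differs from $z$. By the strong comparison principle, $z\le S_\kappa$ in
$\Omega\cap B_R$ for some $\kappa\in(1,\kappa_*)$.

In the first case, $z\le u\le S_\kappa$ outside $B_R$. In the second case,
$\partial_sg_{\lambda,m}\le-1$ outside $B_R$, and Lemma~\ref{lem-comparison}
applies with $D=\Omega$. In both cases $z\le S_\kappa$ in $\Omega$, contrary to
the definition of $\kappa_*$. Hence $z\le S_1=u$.
\end{proof}

Define the energy in a ball $B$ by
\[
 \mathcal E_{\lambda,m}(v;B):=\int_{\Omega\cap B}
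 \Bigl(\frac12|\nabla v|^2-\int_0^vg_{\lambda,m}(x,s)\,ds\Bigr)dx
 +\frac\alpha2\int_{\partial\Omega\cap B}v^2\,dS .
\]
A function $u$ is \emph{minimal from above} for $\mathcal E_{\lambda,m}$ if
$\mathcal E_{\lambda,m}(v;B)\ge\mathcal E_{\lambda,m}(u;B)$ whenever
$u\le v\le1$ and $v-u\in H^1(\Omega)$ is supported in $B$. It is
\emph{minimal from below} if the same holds for $0\le v\le u$.

\begin{lem}\label{lem-minimal}
For $1\le\lambda\le2$, the solution $\ul u_{\lambda,0}$ is minimal from above for
$\mathcal E_{\lambda,0}$. The solution $\ol u_{1,0}$ is minimal from below for
$\mathcal E_{1,0}$.
\end{lem}

\begin{proof}
Let $u=\ul u_{\lambda,0}$ and $\mathcal E=\mathcal E_{\lambda,0}$. Given a ball
$B$, let $z$ minimize the energy among functions between $u$ and $1$ that equal
$u$ outside $B$. We claim that $z$ is a subsolution in all of $\Omega$.

For $0\le\eta\in C^1_c(\ol\Omega)$ and $t>0$, put $w_t:=(t\eta-(z-u))^+$. The
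function $z-t\eta+w_t=\max\{z-t\eta,u\}$ is admissible. The variational
inequality for $z$ and the equation $\mathcal E'(u)=0$ give
\[
 t\langle\mathcal E'(z),\eta\rangle
 \le\langle\mathcal E'(z)-\mathcal E'(u),w_t\rangle
 \le t\int_{\{0<z-u<t\eta\}}|\nabla(z-u)||\nabla\eta|+O(t^2)=o(t).
\]
This proves the claim. Lemma~\ref{lem-sliding} now gives $z=u$, which is the
first assertion.

Next let $v_R:=\ul u_{1,m_R}$. Minimize $\mathcal E_{1,m_R}$ among functions
between $0$ and $v_R$ that equal $v_R$ outside a ball. By the mirror image of
the preceding argument, a minimizer is a nonzero supersolution. By
Lemma~\ref{lem-extremal}(i) it equals $v_R$. Thus $v_R$ is minimal from below
for $\mathcal E_{1,m_R}$.

Since $\ol u_{1,0}$ is a subsolution of $(P_{1,m_R})$, Lemma~\ref{lem-sliding}
gives $v_R\ge\ol u_{1,0}$. As $R\to\infty$, we have $m_R\to0$ locally uniformly.
Every subsequential limit of $v_R$ in $C^1_{\rm loc}(\ol\Omega)$ solves
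$(P_{1,0})$ and lies above $\ol u_{1,0}$, so it equals $\ol u_{1,0}$. If
$\ol u_{1,0}-\psi$ is a competitor from below for $\ol u_{1,0}$, then
$v_R-\psi$ is one for $v_R$. Passing to the limit in the energy inequality
proves the second assertion.
\end{proof}

The following comparison is the Robin form of \cite[Proposition~2.5]{JW}. The
argument is due to Ji and Wu. We repeat it to check that the boundary term has
the right sign and that one-sided minimality suffices.

\begin{prop}\label{prop-order}
For $1<\mu\le2$, we have $\ol u_{1,0}\le\ul u_{\mu,0}$ in $\Omega$.
\end{prop}

\begin{proof}
Write $w=\ol u_{1,0}$, $u=\ul u_{\mu,0}$, $h=(w-u)^+$ and $F(s)=\int_0^sf$. Let
$\chi=1$ in $B_R$, $\chi=\cos^2(\frac\pi2(|x|-R))$ in $B_{R+1}\setminus B_R$,
and $\chi=0$ elsewhere. By Lemma~\ref{lem-minimal}, replacing $u$ by $u+\chi h$
and $w$ by $w-\chi h$ cannot decrease
$\mathcal E_{\mu,0}(u)+\mathcal E_{1,0}(w)$.

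The boundary density changes by $-\alpha\chi(1-\chi)h^2\le0$. The gradient
density changes by
\[
 -\chi(1-\chi)|\nabla h|^2+(2\chi-1)h\nabla h\cdot\nabla\chi
 +h^2|\nabla\chi|^2 .
\]
This vanishes outside $B_{R+1}\setminus B_R$. In that shell it is at most
$h^2|\nabla\chi|^2/(4\chi(1-\chi))=\pi^2h^2/4$. Since $F''$ is bounded, the
potential density changes on $\{h>0\}$ by at most
\[
 -(\mu-1)\chi\,[F(w)-F(u)]+C\chi(1-\chi)h^2 .
\]
As $f(s)\ge c\min\{s,1-s\}$ on $[0,1]$, we have $F(w)-F(u)\ge c'h^2$ on
$\{h>0\}$. Consequently
\[
 c'(\mu-1)\int_{\Omega\cap B_R}h^2
 \le C\int_{\Omega\cap(B_{R+1}\setminus B_R)}h^2\qquad\text{for all}\ \ R>0 .
\]
Unless $h\equiv0$, the integral $\int_{\Omega\cap B_R}h^2$ therefore grows
exponentially in $R$. This is impossible because $h\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-unique}}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
Place a star center of $K$ at the origin. Let $\alpha\ge\alpha_0$,
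$u=\ul u_{1,0}$ and $1<\kappa\le2$. Proposition~\ref{prop-dilation} with
$\lambda=1$ and $\mu=\kappa$ provides a supersolution of $(P_{\kappa,0})$ that
equals $u(\kappa x)$ in $\Omega\setminus N$. By Proposition~\ref{prop-order} and
Lemma~\ref{lem-extremal}(i),
\begin{equation}\label{chain}
 u(x)\le\ol u_{1,0}(x)\le\ul u_{\kappa,0}(x)\le u(\kappa x)
 \qquad\text{for}\ \ x\in\Omega\setminus N .
\end{equation}
Letting $\kappa\to1$ gives $\ol u_{1,0}=u$ in $\Omega\setminus N$.
Lemma~\ref{lem-comparison} extends this equality to $N$, and
Lemma~\ref{lem-extremal}(iii) completes the proof.
\end{proof}

\section{Nondegeneracy for large Robin coefficients}\label{sec-nondeg}

We follow the scheme of \cite[Section~3]{JW}. The function $x\cdot\nabla u$ used
there need not satisfy a Robin inequality. We replace it by a derivative of the
solution with respect to $\lambda$. Let $u$ be the solution given by
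Theorem~\ref{thm-unique}, and define
\[
 Q[\xi]:=\int_\Omega\bigl(|\nabla\xi|^2-f'(u)\xi^2\bigr)
 +\alpha\int_{\partial\Omega}\xi^2 .
\]

\begin{lem}\label{lem-hardy}
There is $C>0$ such that $\int_\Omega\xi^2\le CR\,Q[\xi]$ for all $R\ge1$ and
all $\xi\in H^1(\Omega)$ supported in $\ol{B_R}$.
\end{lem}

\begin{proof}
For $1<\kappa\le2$, put $u_\kappa:=\ul u_{\kappa,0}$ and
$Y_\kappa:=(u_\kappa-u)/(\kappa-1)\ge0$. Then $Y_\kappa$ satisfies the Robin
condition and
\[
 -\Delta Y_\kappa=c_\kappa Y_\kappa+f(u_\kappa),
\]
where $c_\kappa$ is the difference quotient of $f$ between $u$ and $u_\kappa$.
By \eqref{chain}, $Y_\kappa$ is locally bounded in $\Omega\setminus N$, uniformly
in $\kappa$. By the Harnack inequality, the same is true in $\ol\Omega$. Along a
sequence $\kappa\to1$ we obtain a limit $Y\ge0$ in $C^1_{\rm loc}(\ol\Omega)$
that satisfies the Robin condition and
\[
 -\Delta Y-f'(u)Y=f(u)\ \ \text{in}\ \ \Omega,\qquad
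 Y\le x\cdot\nabla u\ \ \text{in}\ \ \Omega\setminus N .
\]
Since $f(u)>0$, we have $Y>0$ in $\ol\Omega$.

Both $u$ and $1-u$ are positive solutions of linear equations with bounded
coefficients. Interior Harnack and gradient estimates thus give
$|\nabla u|\le C\min\{u,1-u\}\le Cf(u)$ in $\Omega\setminus N$. Hence
$Y\le C|x|f(u)$ there, and integration by parts yields
\[
 Q[\xi]=\int_\Omega Y^2\Bigl|\nabla\frac\xi Y\Bigr|^2
 +\int_\Omega\frac{f(u)}Y\,\xi^2\ge\frac1{CR}\int_{\Omega\setminus N}\xi^2 .
\]
On the other hand, \eqref{poincare} and
$\int_\Omega|\nabla\xi|^2\le Q[\xi]+L\int_\Omega\xi^2$ give
\[
 \int_\Omega\xi^2\le Q[\xi]+\frac12\int_\Omega\xi^2
 +C\int_{\Omega\setminus N}\xi^2 .
\]
The lemma follows from the last two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nondeg}]
Let $h$ be a bounded solution of \eqref{linearized} and put
$H(R):=\int_{\Omega\cap B_R}h^2$. Take $\eta\in C_c^\infty(B_{2R})$ with $\eta=1$
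in $B_R$ and $|\nabla\eta|\le2/R$. Testing \eqref{linearized} with $\eta^2h$
gives $Q[\eta h]=\int_\Omega h^2|\nabla\eta|^2$. By Lemma~\ref{lem-hardy},
$H(R)\le CR^{-1}H(2R)$ for $R\ge1$. Iterating $d+1$ times and using
$H(R)\le CR^d$, we get $H(R)\le C/R$. Since $H$ is nondecreasing, $h\equiv0$.
\end{proof}

\section{Nonuniqueness for small Robin coefficients}\label{sec-multiple}

Write $q(s):=f(s)/s$. All domains in this section contain arbitrarily large
balls. Lemma~\ref{lem-extremal} therefore provides extremal solutions
$\ul u\le\ol u$ of \eqref{main}.

\begin{proof}[Proof of Theorem~\ref{thm-multiple}(i)]
Both $\ul u$ and $\ol u$ are positive in $\ol\Omega$, and they tend to $1$ at
infinity by Lemma~\ref{lem-extremal}(ii). If $t:=\sup\ol u/\ul u>1$, this
supremum is attained. We have $tf(\ul u)\ge f(t\ul u)$, by the monotonicity of
$q$ where $t\ul u\le1$ and by the sign of $f$ elsewhere. The strong maximum
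principle and Hopf's lemma then give $\ol u\equiv t\ul u$, which is false at
infinity. Hence $\ol u=\ul u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-multiple}(ii)]
Since $q$ is not nonincreasing and $q(1)=0$, there are $0<a<b<1$ with
\[
 q(a)<q(b)=\max_{[a,1]}q=:\mu .
\]
We construct a subsolution that is close to $b$ everywhere, and a positive
supersolution that is at most $a$ at one point. Below, all constants are
independent of $\alpha$, and $O(\cdot)$ refers to $\alpha\to0$.

\emph{Step 1. A one-dimensional profile.} The function $p(s):=\mu s-f(s)$ is
nonnegative on $[a,\infty)$, and $p(a)>0$. Consider
\[
 P''=p(P)-3\tau P,\qquad P(0)=a,\qquad P'(0)=0 .
\]
For $\tau=0$, the solution is convex and strictly increasing, and it reaches
$3$ in finite time. By continuous dependence, we can fix $\tau\in(0,\mu/3)$ with
$3\tau a<p(a)$ such that $P$ increases from $a$ to $2$ on some interval
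$[0,\ell]$. Set $P=a$ on $(-\infty,0]$. Then $P\in C^{1,1}$ and
\begin{equation}\label{profile}
 P''+f(P)\le(\mu-3\tau)P\qquad\text{a.e.\ on}\ \ (-\infty,\ell].
\end{equation}

\emph{Step 2. The domains.} Write $x=(x',x_d)$ and $r=|x'|$. Fix
$\omega_0\in C^\infty(\R)$ with $\omega_0=-1$ on $(-\infty,0]$, $\omega_0'>0$ on
$(0,1)$, and $\omega_0=\ell+1$ on $[1,\infty)$. For a constant
$\vartheta\in(0,1)$ to be chosen in Step 3, put
\[
 \rho:=\frac{(d-1)\alpha}{\mu-\tau},\qquad
 \omega(r):=\omega_0\Bigl(\frac{r-\rho}{\vartheta\rho}\Bigr).
\]
Then $0\le\omega'\le C/(\vartheta\rho)$ everywhere, and
$\omega'\ge c/(\vartheta\rho)$ wherever $0\le\omega\le\ell$. The well
$W:=\{\omega(r)<x_d\le\ell+1\}$ lies in $\{r<(1+\vartheta)\rho\}$.

The first domain is $\Omega=\{x_d>\omega(r)\}$. Up to a vertical translation, it
is the epigraph of a function in $C_c^\infty(\R^{d-1})$.

For the second, fix a smooth compact convex body $K_0$ whose boundary contains
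the discs $\{r\le1,\ x_d=\ell+1\}$ and $\{r\le1,\ x_d=-2D\}$, where $D>1$. Let
$K:=K_0\setminus W$ and $\Omega:=\R^d\setminus K$. For small $\alpha$, the set
$K$ is smooth. Put $x_*:=(0,-D)$. On $\partial K\cap\partial K_0$ we have
$(x-x_*)\cdot n>0$ by convexity. On the boundary of the well,
\[
 \sqrt{1+\omega'^2}\;(x-x_*)\cdot n=x_d+D-r\omega'\ge D-1-2C/\vartheta .
\]
This is positive if $D$ is chosen large in terms of $\vartheta$. By compactness,
$(x-x_*)\cdot n$ remains positive on $\partial K$ when $x_*$ varies in a small
ball. Hence $\Omega$ is strongly exterior-star.

In both domains, the outer normal along the well is
$\nu=(\omega'x'/r,-1)/\sqrt{1+\omega'^2}$.

\emph{Step 3. A supersolution.} In $W\cap\{x_d\le\ell\}$, define
\[
 Z:=P(x_d)(1-kr^2),\qquad k:=\frac{\mu-2\tau}{2(d-1)} .
\]
Since $r=O(\alpha)$ there, \eqref{profile} and $P\ge a$ give, for small $\alpha$,
\[
 -\Delta Z=-P''+(\mu-2\tau)P+O(\alpha^2)\ge f(P)+\tau a+O(\alpha^2)\ge f(Z).
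\]
Put $\varsigma:=\tau/(3(\mu-\tau))$. If $\vartheta\le\varsigma$, then in $\ol W$
\[
 2kr\le\alpha(1+\vartheta)(1-3\varsigma)\le\alpha(1-2\varsigma).
\]
On the boundary of the well, $P'(x_d)$ vanishes unless $\omega\ge0$. Hence
$P'/\sqrt{1+\omega'^2}\le C_1\vartheta\alpha P$ for $x_d\le\ell$, with $C_1$
independent of $\vartheta$. It follows that
\[
 \partial_\nu Z+\alpha Z
 \ge-2krP-\frac{P'}{\sqrt{1+\omega'^2}}+\alpha P(1-kr^2)
 \ge\alpha P\bigl(2\varsigma-C_1\vartheta+O(\alpha^2)\bigr).
\]
We fix $\vartheta\le\min\{\varsigma,\varsigma/C_1\}$, so that the right side is
positive for small $\alpha$.

Since $Z>1$ near $x_d=\ell$, the function equal to $\min\{Z,1\}$ in
$W\cap\{x_d\le\ell\}$ and to $1$ elsewhere in $\Omega$ is a positive
supersolution of \eqref{main}. By Lemma~\ref{lem-extremal}(i),
\begin{equation}\label{low}
 \ul u(0,-1)\le a .
\end{equation}

\emph{Step 4. A subsolution.} Define $\chi_1(r)$ by $\chi_1(0)=0$ and
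\[
 \chi_1'(r)=\min\{r/\rho,\ 1,\ (3-r/\rho)^+\}.
\]
Then $0\le\chi_1\le2\rho$, and $\chi_1$ is constant for $r\ge3\rho$. Moreover,
\[
 \Delta\chi_1=\chi_1''+\frac{d-2}r\chi_1'\le\frac{d-1}\rho
 =\frac{\mu-\tau}\alpha .
\]
Next choose a smooth function $\chi_0\ge0$ on $\R^d$, independent of $\alpha$ and
bounded in $C^2$, as follows. For the epigraph, take $\chi_0=\chi_0(x_d)$ with
$\chi_0'=-1$ on $[-1,\ell+1]$. For the compact obstacle, let $\chi_0$ be a large
constant minus the signed distance to $\partial K_0$ (positive outside $K_0$)
near $\partial K_0$. Extend it so that $\nabla\chi_0=-e_d$ on
$\{r\le1/2,\ -1\le x_d\le\ell+1\}$.

Put $\chi:=\chi_0+\chi_1$. Away from the well, $\partial_\nu\chi_0=1$ and
$\partial_\nu\chi_1=0$ on $\partial\Omega$. Along the well, $\chi_1'=1$ wherever
$\omega'\ne0$, so
\[
 \partial_\nu\chi=\frac{\omega'+1}{\sqrt{1+\omega'^2}}\ge1 .
\]
Therefore $z:=b(1-\alpha\chi)=b+O(\alpha)$ satisfies
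\[
 \partial_\nu z+\alpha z=b\alpha(1-\partial_\nu\chi-\alpha\chi)\le0
 \qquad\text{on}\ \ \partial\Omega .
\]
Since $f(b)=\mu b$, it also satisfies, for small $\alpha$,
\[
 -\Delta z=b\alpha\Delta\chi\le(\mu-\tau)b+O(\alpha)\le f(z)
 \qquad\text{in}\ \ \Omega .
\]
Thus $z$ is a subsolution, and Lemma~\ref{lem-extremal}(i) gives
$\ol u\ge b+O(\alpha)>a$ in $\ol\Omega$. Comparing with \eqref{low}, we conclude
that $\ul u\ne\ol u$. This completes the proof of Theorem~\ref{thm-multiple}.
\end{proof}

\end{document}
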